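\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\1}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\sS}{\mathsf S}

\title[Strong approximation for sums of random permutations]{Strong approximation of the characteristic polynomial\\ of sums of random permutations}
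\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A_n$ be a sum of $d\ge2$ independent uniform permutation matrices of size $n$. Coste, Lambert and Zhu found the limit in law of $\det(I-zA_n/\sqrt d)$, suitably normalized, on compact subsets of the unit disk when $d=n^{o(1)}$. We show that for arbitrary $d=d(n)\ge 2$ the polynomial can be coupled with their random analytic function so that the ratio tends to one uniformly on the disk $|z|\le 1-n^{-1/2+\varepsilon}$. The exponent $1/2$ is optimal. As an application, the maximum of the normalized polynomial on the unit circle is $n^{1/2+o(1)}$ for every degree.
\end{abstract}

\maketitle

\section{Introduction}

Outside the spectrum, the characteristic polynomial of a large non-Hermitian random matrix is described by the traces of its powers. At a fixed distance from the spectrum a bounded number of traces suffices. At distance $\delta$ one needs about $1/\delta$ of them, and it is only as $\delta\to0$ that the log-correlated nature of the polynomial appears.

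\subsubsection*{Sums of permutations}
Let $A_n$ be the sum of $d$ independent uniform $n\times n$ permutation matrices. It is the adjacency matrix of a random $d$-regular directed multigraph. Set
\[
\widehat\chi_n(z)=\frac1{\sqrt d}\det\Big(I-z\frac{A_n}{\sqrt d}\Big).
\]
Coste, Lambert and Zhu \cite{CLZ} proved that $\widehat\chi_n$ converges in law on compact subsets of the open unit disk. The limit is built from Poisson variables if $d$ is fixed, and from Gaussian variables if $d\to\infty$ with $d=n^{o(1)}$.

\subsubsection*{Approaching the edge}
The unit circle corresponds to the edge of the spectrum, where the natural microscopic scale is $n^{-1/2}$. Reaching that scale requires joint control of traces of order up to nearly $\sqrt n$. For fixed $d$ the moments of such traces are dominated by rare small subgraphs, so a direct moment computation fails.

\subsubsection*{Our contributions}
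We remove the restriction on $d$, and we replace convergence in law on compact sets by a coupling that is uniformly accurate up to distance $n^{-1/2+\varepsilon}$ from the circle (Theorems~\ref{thm:main} and~\ref{thm:gauss}). No coupling is accurate up to distance $n^{-1/2-\varepsilon}$ (Theorem~\ref{thm:opt}). As a consequence we find the leading order of the maximum of $\log|\widehat\chi_n|$, a problem raised in \cite[Section 2.2]{CLZ}.

\begin{theorem}[maximum on the unit circle]\label{thm:max}
For every sequence $d=d(n)\ge2$,
\[
\frac1{\log n}\max_{|z|=1}\log|\widehat\chi_n(z)|\longrightarrow\frac12\qquad\text{in probability.}
\]
For fixed $d\ge3$, the same holds if $A_n$ is the adjacency matrix of a uniform $d$-regular digraph, with loops allowed.
\end{theorem}

The case $d=1$ is different: there the limit is approximately $0.652$, by a theorem of Cook and Zeitouni \cite{CZ}.

\subsection*{Related work}
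Convergence on compact sets was proved for i.i.d.\ matrices in \cite{BCG}, for sparse Bernoulli matrices in \cite{Coste}, and for one generalized Ewens permutation in \cite{Fr}. For sparse digraphs, the longest traces treated so far appear to be those of Bordenave and Zhu \cite{BZ}. They prove a central limit theorem for a single trace of order $o(\log^2n/\log\log n)$ in the directed configuration model. He and Huang \cite{HH} recently proved the oriented Kesten--McKay law. For dense matrices with independent entries, see \cite{CES} for mesoscopic fluctuations and \cite{La,CL} for the maximum. A strong approximation in the same spirit as ours was obtained for Gaussian $\beta$-ensembles by Lambert and Paquette \cite{LP}.

Several of our tools come from elsewhere. Factorizing a determinant along rank-one updates recalls \cite{BHNY}, and our resolvent estimates are a discrete relative of the method of characteristics \cite{SW}. Tangles are used as in \cite{Bo}. The use of exterior powers of the standard representation comes from \cite{HPS}; see also \cite{MSS}. The coupling combines Lindeberg's method for martingales \cite{BO,CMU} with Gaussian smoothing and hypercontractivity as in \cite{Bonis,FK}.

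\section{Main results}

\subsection{Sums of random permutations}
Write $A=A_n=P^{(1)}+\dots+P^{(d)}$. To remove the trivial eigenvalue $d$, put
\[
X=\frac1{\sqrt d}\Big(A-\frac dn\1\1^\top\Big),\qquad f_n(z)=\det(I-zX),\qquad\text{so that}\quad \widehat\chi_n(z)=\Big(\frac1{\sqrt d}-z\Big)f_n(z).
\]

\begin{definition}
Let $\Lambda_k\sim\mathrm{Poisson}(d^k/k)$, $k\ge1$, be independent, and let $N_k$, $k\ge1$, be independent standard real Gaussians. For $|z|<1$, with $\omega=z/\sqrt d$, define
\[
F_d(z)=\prod_{k\ge1}(1-\omega^k)^{\Lambda_k}e^{d^k\omega^k/k},\qquad X_\infty(z)=\sum_{k\ge1}\frac{N_k}{\sqrt k}z^k .
\]
\end{definition}

The function $F_d$ is analytic and has no zeros in the unit disk (Lemma~\ref{lem:PAF}). It is the function written $e^{-Y_d}/\E e^{-Y_d}$ in \cite{CLZ}.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is $c>0$ with the following property. For every sequence $d=d(n)\ge2$, one can couple $A_n$ and $F_d$ so that
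\[
\P\bigg(\sup_{|z|\le1-n^{-1/2+\varepsilon}}\Big|\frac{f_n(z)}{F_d(z)}-1\Big|\le n^{-c}\bigg)\longrightarrow1 .
\]
\end{theorem}

\begin{theorem}\label{thm:gauss}
If $d(n)\to\infty$ at any speed and $\varepsilon>0$, one can couple $A_n$ and $X_\infty$ so that
\[
\sup_{|z|\le1-n^{-1/2+\varepsilon}}\Big|\frac{f_n(z)}{\sqrt{1-z^2}\,e^{X_\infty(z)}}-1\Big|\longrightarrow0\qquad\text{in probability.}
\]
\end{theorem}

For $d\ge2$, restricting to compact sets gives the two convergence theorems of \cite{CLZ}. Since $F_d$ has no zeros, Theorem~\ref{thm:main} also shows that the nontrivial eigenvalues of $A_n$ have modulus at most $\sqrt d\,(1+n^{-1/2+\varepsilon})$ with probability tending to one.

\subsection{Optimality of the exponent}

\begin{theorem}\label{thm:opt}
Let $d(n)\ge2$ and $0<\delta_n=o\big(n^{-1/2}(\log n)^{-3/4}\big)$. Under any coupling, $\min_{|z|\le1-\delta_n}|f_n(z)/F_d(z)|\to0$ in probability.
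\end{theorem}

\begin{remark}
These results locate the threshold only up to a factor $n^{o(1)}$. By analogy with the spectral radius of the Ginibre ensemble, we expect the exact scale to be $\sqrt{(\log n)/n}$. We do not prove this.
\end{remark}

\section{Outline of the paper}

\subsection{Proof strategy}
\begin{enumerate}[(i)]
\item We reveal the edges one at a time. This writes $X$ as a sum of rank-one martingale increments, and $\log f_n$ as a sum of terms involving one resolvent entry each (Section~\ref{sec:exp}).
\item We control the resolvent along the process by induction (Section~\ref{sec:res}). This identifies the conditional covariance of the increments.
\item We replace the steps that close a short cycle by Poisson variables, and the others by Gaussian analytic functions (Section~\ref{sec:clt}). The last steps are handled by a second moment computation.
\end{enumerate}
Section~\ref{sec:PAF} treats $F_d$, and Section~\ref{sec:end} concludes.

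\subsection{Notational preliminaries}
\emph{Parameters.} Fix $\varepsilon\in(0,1/10)$ and set
\begin{gather*}
\nu=n^{\varepsilon/1000},\qquad \delta=\nu^{1000}/\sqrt n,\qquad r=1-\delta,\quad r_1=1-2\delta,\quad r_2=1-3\delta,\\
\psi=\nu^{-250},\qquad m_1=\lceil\nu^{500}\sqrt n\rceil,\qquad m_2=\lceil\nu^{1000}\rceil .
\end{gather*}
The integers $\ell\ge\ell_1\ge0$ are defined by $d^\ell\le\nu^{100}<d^{\ell+1}$ and $d^{\ell_1}\le\nu^{10}<d^{\ell_1+1}$. We always write $\omega=z/\sqrt d$, and $\D_r$ is the closed disk of radius $r$. From Section~\ref{sec:local} to the end of Section~\ref{sec:clt} we assume $d\le n^{C_0}$, where $C_0$ is an arbitrary constant.

\emph{Estimates.} The dimension $n$ is large. Constants in $\lesssim$ and $O(\cdot)$ may depend on $\varepsilon$, $C_0$ and on a moment exponent $p$. ``With high probability'' (w.h.p.) means with probability tending to one. We write $Y\prec R$ if $\P(|Y|>n^aR)\le n^{-b}$ for all fixed $a,b>0$ and large $n$, uniformly in all parameters. We use Freedman's inequality \cite{Fre} in the following form: a martingale started at $0$, with increments $O(R)$ and total conditional variance $O(R^2\log n)$, has running maximum $\prec R$.

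\emph{Matrices.} The vectors $\mathsf e_x$ form the canonical basis, $|\cdot|$ is the Euclidean norm, and $\|\cdot\|$ and $\|\cdot\|_\HS$ are the operator and Hilbert--Schmidt norms.

\section{Revealing the edges}\label{sec:exp}

\subsection{A rank-one martingale}
We call $a\in[d]$ a colour. Each colour has sets $I_a,J_a$ of free rows and free columns, initially equal to $[n]$. For $0\le s<(n-1)d$, step $s$ leads from time $s$ to time $s+1$ and has colour $h=1+(s\bmod d)$. In this step we pick $i\in I_h$ and $j\in J_h$ independently and uniformly, set $P^{(h)}_{ij}=1$, and remove $i$ from $I_h$ and $j$ from $J_h$. The last edge of each colour is forced.

Unless indicated otherwise, all objects are taken at time $s$. A prime denotes the value after the step, and $\E_s$ is the conditional expectation at time $s$. Put
\[
m_a=|I_a|-1,\qquad m=m_h,\qquad t=\frac s{nd},\qquad q=1-t .
\]
Then $m_a\in\{m-1,m\}$ and $nq-1\le m\le nq$. Let $s_1$ and $s_2$ be the times at which all the $m_a$ equal $m_1$ and $m_2$, respectively. Let $U_a$ and $V_a$ be the orthogonal projections onto the zero-sum vectors supported on $I_a$ and $J_a$. The unit vectors
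\[
u=\sqrt{\tfrac{m+1}m}\Big(\mathsf e_i-\frac{\1_{I_h}}{m+1}\Big),\qquad v=\sqrt{\tfrac{m+1}m}\Big(\mathsf e_j-\frac{\1_{J_h}}{m+1}\Big)
\]
are conditionally independent and centred, have $\ell^1$ norm at most $2$, and satisfy
\[
\E_suu^\top=U_h/m,\qquad \E_svv^\top=V_h/m,\qquad U_h'=U_h-uu^\top,\qquad V_h'=V_h-vv^\top .
\]
Let $A_s$ be the adjacency matrix of the revealed edges. Set $\bar A_s=A_s+\sum_a\1_{I_a}\1_{J_a}^\top/(m_a+1)$ and $X_s=(\bar A_s-\frac dn\1\1^\top)/\sqrt d$. Comparing entries gives
\[
X_0=0,\qquad X_{s+1}=X_s+uv^\top/\sqrt d,\qquad X_{(n-1)d}=X .
\]
Write $f^{(s)}(z)=\det(I-zX_s)$, $G=(I-zX_s)^{-1}$, $\xi=Gu$ and $g=v^\top Gu$. Whenever the inverses exist,
\begin{equation}\label{eq:update}
f^{(s+1)}=(1-\omega g)f^{(s)},\qquad G'=G+\frac{\omega}{1-\omega g}\,\xi v^\top G .
\end{equation}

\subsection{Second moments}

\begin{lemma}\label{lem:second}
Let $d\ge2$ be arbitrary.
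\begin{enumerate}[(i)]
\item The coefficients $c_k$ of $f_n$ are orthogonal, and $\E c_k^2\le\min(1,3e^{-ck^2/n})$ for an absolute constant $c>0$. In particular, $\E\max_{\D_1}|f_n|\lesssim\sqrt n$.
\item Suppose that $|z|\le1$, and that at time $s_1$ the matrix $G$ exists and $\|V_aGU_b\|_\HS^2\le\vartheta m_1$ for all $a,b$, where $\vartheta\le1/4$. Then $\E_{s_1}\big|(f_n-f^{(s_2)})/f^{(s_1)}\big|^2\lesssim\vartheta m_2/m_1$.
\item If $d\ge n$ and $|z|=r$, the restriction of the adjugate of $I-zX$ to $\1^\perp$ has mean squared Hilbert--Schmidt norm $O(n^2/\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from a time at which all the $m_a$ equal $m$. For any matrix $N$ and any set $\mathsf T$ of later steps,
\begin{equation}\label{eq:expand}
\det\Big(N-\omega\sum_{s\in\mathsf T}u_sv_s^\top\Big)=\sum_{\sS\subset\mathsf T}(-\omega)^{|\sS|}\mathcal D_\sS,\qquad \mathcal D_\sS=\det N\cdot\det(v_s^\top N^{-1}u_{s'})_{s,s'\in\sS},
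\end{equation}
where $\mathcal D_\sS$ extends polynomially to singular $N$. Let $\sS_a$ be the part of $\sS$ of colour $a$, with $k_a=|\sS_a|$ and $k=|\sS|$. Then $\mathcal D_\sS$ is linear in each $u_{\sS_a}=\bigwedge_{s\in\sS_a}u_s$ and in each $v_{\sS_a}$.

The later vectors $u_s$ of colour $a$ are the image of a fixed orthonormal basis of the range of $U_a$ under a uniform permutation of $I_a$. The same holds for the $v_s$, and these $2d$ permutations are independent. The exterior powers of the standard representation of a symmetric group are irreducible and pairwise non-isomorphic \cite[Proposition 3.12 and Exercise 4.6]{FH}. Schur's orthogonality relations thus give $\E\,u_{\sS_a}u_{\sS'_a}^\top=\1_{\sS_a=\sS_a'}\binom m{k_a}^{-1}\mathrm{Id}$. Hence the $\mathcal D_\sS$ are orthogonal. Moreover, in computing $\E|\mathcal D_\sS|^2$ we may replace each $u_{\sS_a}$ and $v_{\sS_a}$ by the wedge product of an independent uniform $k_a$-subset of any orthonormal basis of the corresponding range.

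(i) Start from time $0$, with $N=I$ and $m=n-1$. Let $\mathsf p$ be the probability that independent uniform subsets of $[m]$ of sizes $k_1,\dots,k_d$ are disjoint. Then $\E\mathcal D_\sS^2=\mathsf p^2/\binom mk$ and $\mathsf p\prod_a\binom m{k_a}=\binom mk\binom k{k_1,\dots,k_d}$. Therefore
\[
\E c_k^2=d^{-k}\sum_{k_1+\dots+k_d=k}\binom k{k_1,\dots,k_d}\mathsf p\le1 .
\]
With $k'=\sum_{a\le d/2}k_a$ we have $\mathsf p\le(1-k'/m)^{k-k'}$. Under the multinomial weights, $k'$ is binomial with parameter in $[1/3,1/2]$, so $k'\in[k/4,3k/4]$ except with probability $2e^{-ck}$. This gives the Gaussian decay. Finally, $\max_{\D_1}|f_n|\le\sum_k|c_k|$.

(ii) Take $N=I-zX_{s_1}$ and $m=m_1$. Let $B$ be the $dm\times dm$ matrix with blocks $V_aGU_b$, written in orthonormal bases. Then $\E_{s_1}|\mathcal D_\sS/\det N|^2=\prod_a\binom m{k_a}^{-2}\sum_{\mathsf R,\mathsf C}|\det B_{\mathsf R,\mathsf C}|^2$, where $\mathsf R$ and $\mathsf C$ each have $k_a$ indices in block $a$. Multiply the columns of block $b$ by $\sqrt{k_b}$. The Cauchy--Binet formula and Hadamard's inequality give
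\[
\prod_bk_b^{k_b}\sum_{\mathsf R,\mathsf C}|\det B_{\mathsf R,\mathsf C}|^2\le\sum_{\mathsf R}\prod_{x\in\mathsf R}\sum_bk_b\sum_{y\in\text{block }b}|B_{xy}|^2\le\frac{(k\vartheta m)^k}{\prod_ak_a!}.
\]
There are $\prod_a\binom m{k_a}\ge m^k/\prod_ak_a^{k_a}$ sets $\sS$ with given $(k_a)$. A fraction at most $km_2/m_1$ of them contain a step $s\ge s_2$, and only these contribute to $f_n-f^{(s_2)}$. Since $\sum_{(k_a)}1/\prod_ak_a!=d^k/k!$, the expectation is at most $(m_2/m_1)\sum_{k\ge1}k(k\vartheta)^k/k!\lesssim\vartheta m_2/m_1$.

(iii) Add $\lfloor\delta d\rfloor$ new colours, keeping $\omega$ fixed. Since $|\omega|^2d(1+\delta)\le1$, the new determinant has second moment at most $n$ by (i). Expand it by \eqref{eq:expand} in the new colours, with $N=I-zX$. The singletons $\sS$ contribute $|\omega|^2\lfloor\delta d\rfloor/(n-1)$ times the quantity to be bounded.
\end{proof}

\subsection{The local structure}\label{sec:local}
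A \emph{tangle} is a connected subgraph, orientations ignored, with at most $3\ell$ edges and more edges than vertices. Define
\[
L=\sum_{k=0}^\ell\omega^kA_s^k,\qquad W=\sum_{k=0}^\ell d^{-k/2}A_s^k,\qquad \bar W_{xy}=W_{xy}+\nu^{-49}.
\]
A connected graph with at most one cycle has at most two non-backtracking walks with given endpoints and length. So if $A_s$ has no tangle, then $(A_s^k)_{xy}\le2$ for $k\le\ell$, and
\begin{equation}\label{eq:W}
|L_{xy}|\le W_{xy}\le7,\qquad |\partial_zL_{xy}|\lesssim1,\qquad\sum_yW_{xy}\lesssim\nu^{50},\qquad\sum_yW_{xy}^4\lesssim1 .
\end{equation}
The same bounds hold for column sums. If $A_{s+1}$ has no tangle either, then $A_s$ contains at most one walk of length at most $\ell$ from $j$ to $i$. In that case
\begin{equation}\label{eq:one}
\omega L_{ji}=0\quad\text{or}\quad\omega L_{ji}=\omega^k\text{ for some }k\ge1 .
\end{equation}
We shall use the nonincreasing weights $\pi_x=\frac1n+\#\{a:x\in J_a\}$ and $\tilde\pi_y=\frac1n+\#\{a:y\in I_a\}$, and the quantity
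\[
\varrho_s=\frac1{nd}+\frac1{d^2m^2}\Big(\sum_{x}\sum_{i\in I_h}\pi_xW_{xi}^4+\sum_{j\in J_h}\sum_y\tilde\pi_yW_{jy}^4\Big).
\]
Call time $s$ \emph{tame} if $A_s$ has no tangle and $\sum_{s'<s}\varrho_{s'}\le\sqrt{\log n}$. At a tame time, for every large fixed $p$,
\begin{equation}\label{eq:rate}
\frac{1}{d^{p/2}m}\,\E_s\Big[\sum_x\pi_x\bar W_{xi}^p+\sum_y\tilde\pi_y\bar W_{jy}^p\Big]\lesssim\varrho_s .
\end{equation}

\begin{lemma}\label{lem:tame}
The graph of $A$ has a tangle with probability at most $n^{-1/2}$, and w.h.p.\ all times $s\le s_2$ are tame.
\end{lemma}

\begin{proof}
A minimal tangle has $k\le3\ell$ edges, $k-1$ vertices and one of $O(k^2)$ shapes. The expected number of such tangles is $\lesssim\ell^3(2d)^{3\ell}/n\le\ell^3\nu^{600}/n$, which gives the first claim. A similar count shows that
\begin{equation}\label{eq:cycles}
\E\,\#\{\text{edges on directed cycles of length at most }k\}\le2d^k .
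\end{equation}
Now condition on permutations that have no tangle, and bound $W$ by its final value. The unrevealed edges of each colour form independent uniform subsets. The events $x\in J_a$ and $i\in I_h$ each say that a certain edge is unrevealed. If these two edges differ, both events hold with probability at most $(m+1)^2/n^2$. By \eqref{eq:W}, such terms contribute $O(1/(nd))$ to the mean of $\varrho_s$. If the two edges coincide and $W_{xi}\ne0$, the edge lies on a directed cycle of length at most $\ell+1$. By \eqref{eq:cycles}, these terms contribute $O(\nu^{100}\log n/n)$ over all steps. The summands $1/n$ in the weights are negligible. Thus $\sum_s\varrho_s$ has mean $O(1)$ on the tangle-free event, and Markov's inequality concludes.
\end{proof}

\section{Resolvent estimates}\label{sec:res}

\subsection{The induction hypothesis}
Let $T=G-L$. For $z,w\in\D_r$ and colours $a,b,a'$, put $\zeta=zw$ and
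\begin{gather*}
M_b=G(z)U_bG(w)^\top,\qquad\rho_{ab}=\tr(V_aM_b),\qquad S_{aba'}=\|V_aM_bV_{a'}\|_\HS^2,\\
K=\frac1{1-\zeta t},\qquad\varphi=|K|+q^{-1/2},\qquad\cE_{ab}=\frac{n\rho_{ab}}{m_am_b}-K,\qquad\cS=\nu^6nq^2\varphi^2 .
\end{gather*}
Note that $\rho_{ab}(z,\bar z)=\|V_aGU_b\|_\HS^2$. Call time $s\le s_2$ \emph{controlled} if $G$ exists on $\D_r$ and, for all $z,w\in\D_r$, all colours and all $x,y\in[n]$:
\begin{enumerate}[(H1)]
\item $|T_{xy}|\le\nu^{-49}$;
\item $|U_aG^\top\mathsf e_x|^2\le\nu$ and $|V_aG\mathsf e_y|^2\le\nu$;
\item $S_{aba'}\le\cS$, if $s\le s_1$;
\item $|\cE_{ab}|\le\nu^4\varphi/(q\sqrt n)$, if $s\le s_1$;
\item $\rho_{ab}(z,\bar z)\le\psi m$, if $s>s_1$.
\end{enumerate}
Time $0$ is controlled. Call time $s$ \emph{active} if it is tame and all times up to $s$ are controlled. Call step $s<s_2$ \emph{regular} if time $s$ is active and time $s+1$ is tame. The regular steps are $0,\dots,\tau-1$ for some random $\tau\le s_2$.

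\begin{prop}\label{prop:res}
W.h.p.\ time $s_2$ is active and, for all $s\le s_1$, $x,y\in[n]$ and $z\in\D_{r_1}$,
\begin{equation}\label{eq:der}
|\partial_zT_{xy}(z)|\le\nu^{-48}+\frac{\nu^2}{\sqrt m\,(r-|z|)} .
\end{equation}
\end{prop}

We prove this by improving each of (H1)--(H5) up to time $\tau$. We first collect what is known at an active time. For $s\le s_1$ we have $q\sqrt n\ge\nu^{500}$, $q|K|\le1$ and $q\varphi\le2$. So (H3) and (H4) give $\|V_aGU_b\|^4\le S_{aba}(z,\bar z)\le4\nu^6n$ and
\begin{equation}\label{eq:rho}
|\rho_{ab}|\le(q|K|+2\nu^{-496})m;\qquad\text{in particular }|\rho_{ab}|\lesssim\nu^{-496}m\text{ at time }s_1 .
\end{equation}
The last bound uses $|K|\le1/\delta$. Together with (H1), (H2) and (H5), this shows that at every active time
\begin{equation}\label{eq:basic}
\begin{gathered}
|\rho_{ab}|\le(1+\psi)m,\qquad\|V_aGU_b\|^2\le\psi m,\qquad\E_s|g|^2\le2/m,\\
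|g|\lesssim1,\qquad|\xi_x|\lesssim\bar W_{xi},\qquad|V_a\xi|^2+|U_aG^\top v|^2\lesssim\nu .
\end{gathered}
\end{equation}
Also $g=L_{ji}+O(\nu^{-49})$. On a regular step, \eqref{eq:one} then gives $|\omega g|\le2^{-1/2}+o(1)\le3/4$ on $\D_r$. Hence $G$ exists on $\D_r$ and has bounded entries at all times $s\le\tau$.

To take conditional expectations we must also allow for irregular outcomes. Set $\gamma=\omega/(1-\omega g)$ if $|\omega g|\le3/4$, and $\gamma=\omega$ otherwise. In this section, increments are computed with
\[
G'=G+\gamma\,\xi v^\top G,\qquad\text{where }\gamma=\omega+O(|g|/d).
\]
On regular steps this agrees with \eqref{eq:update}. We shall apply the moment bound of Lemma~\ref{lem:lyap} with
\[
b_s=(\log n)^{1/4}\varrho_s+\frac{(\log n)^{-1/4}}{md},\qquad\text{for which}\quad\sum_{s<\tau}b_s\lesssim(\log n)^{3/4}.
\]

\subsection{Entries}

\begin{lemma}\label{lem:entries}
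For $s\le\tau$ we have $T_{xy}(z)\prec\nu^{-50}$ on $\D_r$, and $\partial_zT_{xy}(z)\prec\nu^{-49}+\nu m^{-1/2}/(r-|z|)$ on $\D_{r_1}$.
\end{lemma}

\begin{proof}
Consider a regular step. Write $O_*$ for a function which, with its derivative, is $O(\nu^{-50}\log^2n)$ on $\D_r$. The resolvent identity for the formal series $(I-\omega A_s)^{-1}$ shows that
\[
L'_{xy}-L_{xy}=\omega L_{xi}L'_{jy}\qquad\text{and}\qquad(1-\omega L_{ji})L'_{jy}=L_{jy}
\]
hold up to terms $O(k)\omega^k$ with $\ell<k\le2\ell+1$. These terms sum to $O_*$. With $\Theta(x_1,x_2,x_3)=\omega x_1x_2/(1-\omega x_3)$ and \eqref{eq:W}, we get
\begin{align*}
L'_{xy}-L_{xy}&=\Theta(L_{xi},L_{jy},L_{ji})+O_*,\\
G'_{xy}-G_{xy}&=\Theta\big(L_{xi}+(Tu)_x+O_*,\ L_{jy}+(v^\top T)_y+O_*,\ L_{ji}+v^\top Tu+O_*\big).
\end{align*}
By the mean value theorem,
\begin{equation}\label{eq:jump}
|T'_{xy}-T_{xy}|\lesssim\nu^{-50}\log^2n+\frac{\bar W_{xi}|(v^\top T)_y|+\bar W_{jy}|(Tu)_x|}{\sqrt d}+\frac{\bar W_{xi}\bar W_{jy}|v^\top Tu|}d .
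\end{equation}
Differentiating the two formulas gives the same inequality for $\partial_zT$ in place of $T$, with first term $\nu^{-49}$.

Let $\Phi=\sum_{x,y}\pi_x\tilde\pi_y|T_{xy}|^p$. Jensen's inequality gives $\E_s|(v^\top T)_y|^p\lesssim m^{-1}\sum_x\pi_x|T_{xy}|^p$, the analogous bound for $(Tu)_x$, and $\E_s|v^\top Tu|^p\lesssim\Phi/m^2$. Take $p$-th powers in \eqref{eq:jump}, sum with the weights $\pi_x\tilde\pi_y$, and use \eqref{eq:rate} and the independence of $i$ and $j$. The last two terms contribute $O(\varrho_s+d^{2-p}m^{-2})\Phi=O(b_s\Phi)$ in conditional mean. This is the last condition of Lemma~\ref{lem:lyap}, and it holds in the same way for $\partial_zT$.

For the other conditions, take $\Delta=\gamma\xi_x(v^\top G)_y-(L'_{xy}-L_{xy})\1_{\rm regular}$. Since $\xi_x(v^\top G)_y$ is centred, (H2), \eqref{eq:basic} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:mv}
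|\E_s\gamma\xi_x(v^\top G)_y|\lesssim\frac{\nu m^{-1/2}}{md},\qquad\E_s|\gamma\xi_x(v^\top G)_y|^2\lesssim\frac{\nu^2m^{-1}}{md}.
\end{equation}
The second part of $\Delta$ and its derivative are bounded. They vanish unless $\ell\ge1$ (so that $d\le\nu^{100}$) and there are walks of length less than $\ell$ from $x$ to $i$ and from $j$ to $y$. This has probability at most $\nu^{200}/m^2\le\nu^{-100}/(md)$. Lemma~\ref{lem:lyap} therefore applies with $\sigma=\nu^{-50}\log^2n$ and $a_s=C/(md\log n)$.

For the derivative at a time $s_*$, replace the first part of $\Delta$ by its Cauchy integral against $(z'-z)^{-2}$ over $|z'|=r$, and differentiate the second part. This multiplies the two bounds \eqref{eq:mv} by $C/(r-|z|)$ and by its square. Apply Lemma~\ref{lem:lyap} up to time $s_*$ with $\sigma=(\nu^{-49}+\nu m^{-1/2}/(r-|z|))\log n$, where $m$ is taken at time $s_*$.
\end{proof}

\subsection{Rows and columns}

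\begin{lemma}\label{lem:rows}
For $s\le\tau$, the left-hand sides in (H2) are $\prec\nu^{1/2}$.
\end{lemma}

\begin{proof}
We treat rows; the argument for columns is its transpose. Fix a colour $b$ and let
\[
Q=\tfrac12U_b+\frac1d\sum_a(\log m_a)U_a,\qquad Y(x)=(GQG^*)_{xx}\ge\tfrac12|U_bG^\top\mathsf e_x|^2 .
\]
Then $Q'=Q^\circ-c_*uu^\top$, where $Q^\circ=Q-\frac1d\log(\frac m{m-1})U_h$ and $c_*=\frac1d\log(m-1)+\frac12\1_{h=b}$. With $Y_v=v^\top GQ^\circ G^*v$, the increment of $Y(x)$ is
\[
\Delta=-\frac md\log\Big(\frac m{m-1}\Big)\E_s|\xi_x|^2+2\Re\big(\gamma\xi_x\,v^\top GQ^\circ G^*\mathsf e_x\big)+|\gamma\xi_x|^2Y_v-c_*|1+\gamma g|^2|\xi_x|^2 .
\]
By \eqref{eq:W}, \eqref{eq:basic} and (H2),
\begin{gather*}
\E_sY_v\le(1+\psi)(\tfrac12+\log m),\qquad\E_sY_v^2\lesssim\nu\log^2n,\qquad\E_s|v^\top GQ^\circ G^*\mathsf e_x|^2\lesssim\psi\nu\log^2n,\\
\E_s|\xi_x|^2\le\nu/m,\qquad\E_s|\xi_x|^4\lesssim\E_sW_{xi}^4+\nu^{-98}\E_s|\xi_x|^2\lesssim1/m .
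\end{gather*}
If we replace $1+\gamma g$ by $1$ and $\gamma$ by $\omega$, the mean of $\Delta$ becomes at most
\[
d^{-1}\E_s|\xi_x|^2\big(-1+(1+\psi)(\tfrac12+\log m)-\log(m-1)\big)\le0 .
\]
The replacement error is bounded by Cauchy--Schwarz and $\E_s|g|^2\le2/m$. With $\iota=1/d+\1_{h=b}$, this yields
\[
\E_s\Delta\le C\frac\iota m\nu^{1/2}\log n,\qquad\E_s\Delta^2\lesssim\frac\iota m\nu\log^2n .
\]
Moreover $|\Delta|\lesssim\log n+d^{-1/2}|\xi_x|(\sqrt{Y(x)Y_v}+Y_v)$, so that
\[
|\Delta|^p\lesssim(\log n)^p+d^{-p/2}|\xi_x|^p\big((\log n)^{-1/4}Y(x)^p+(\log n)^{1/4}Y_v^p\big).
\]
Let $\Phi=\sum_x\pi_xY(x)^p$. We have $\E_s|\xi_x|^p\lesssim1/m$ and $\E_sY_v^p\lesssim\Phi/m$. By \eqref{eq:rate}, the weighted sum of the last term has conditional mean $O(b_s\Phi)$. Lemma~\ref{lem:lyap} applies with $\sigma=\nu^{1/2}\log^2n$ and $a_s=C\iota/(m\log n)$.
\end{proof}

\subsection{Traces}

\begin{lemma}\label{lem:traces}
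For $s\le\min(\tau,s_1)$ we have $S_{aba'}\prec\cS/\nu$ and $\cE_{ab}\prec\nu^3\varphi/(q\sqrt n)$. For $s_1<s\le\tau$ we have $\rho_{ab}(z,\bar z)\prec\psi^{3/2}m$.
\end{lemma}

\begin{proof}
Fix $z,w,a,b,a'$ and put $\iota=1/d+\1_{h\in\{a,b,a'\}}$. We write $\cO(R)$ for any variable $\Xi$ which, at an active time, satisfies
\[
|\Xi|\lesssim R,\qquad|\E_s\Xi|\lesssim\iota R/m,\qquad\E_s|\Xi|^2\lesssim\iota R^2/m .
\]
Call a deterministic sequence $R_s$ \emph{almost increasing} if $R_{s'}\lesssim R_s$ for $s'\le s$. Since $\sum_s\iota/m\lesssim\log n$, Freedman's inequality then gives $\sum_{s'<s}\cO(R_{s'})\prec R_s$. From $\max(q,|1-\zeta|/2)\le|K|^{-1}\le q+|1-\zeta|$ we see that $|K|$, $(q|K|)^{-1}$ and $\varphi/|K|\asymp1+|1-\zeta|q^{-1/2}$ are almost increasing, and that
\begin{equation}\label{eq:K}
\frac1{nd}\sum_{s'\le s''<s}|K_{s''}|\le\log\frac{|K_s|}{|K_{s'}|}+O(1).
\end{equation}
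Write $M=M_b$, and indicate the argument $z$ or $w$ by a subscript. Then
\begin{equation}\label{eq:M}
M'=M+\gamma_z\xi_zv^\top M+\gamma_wMv\xi_w^\top+\kappa\,\xi_z\xi_w^\top,
\end{equation}
where
\[
\kappa=\gamma_z\gamma_wv^\top Mv-\1_{h=b}(1+\gamma_zg_z)(1+\gamma_wg_w)=\tfrac\zeta dv^\top Mv-\1_{h=b}+O\big(\nu\iota(|g_z|+|g_w|)\big).
\]
By \eqref{eq:basic}, $|v^\top Mv|\lesssim\nu$, $|\kappa|\lesssim\nu\iota$, and $|v^\top MV_{a'}|^2+|V_aMv|^2\lesssim\nu\psi m$.

\emph{Step 1: the bound on $S$.} Let $s<s_1$ and $R=\cS/\nu$. Since $\cS\ge\nu^6m$, we have $R\ge\nu^2\sqrt{m\cS}$. Multiply the four terms of \eqref{eq:M} by $V_a$ on the left and $V_{a'}$ on the right, and call them $Z,Z_1,Z_2,Z_3$. We expand $\|Z+Z_1+Z_2+Z_3\|_\HS^2$.
\begin{itemize}
\item We have $\langle Z,Z_1\rangle=\gamma_zv^\top Bu$ with $B=(V_hMV_{a'})Z^*(V_aG_zU_h)$. Since $\|B\|_\HS^2\le\psi m\cS^2$, the centred variable $v^\top Bu$ has variance at most $\psi\cS^2/m$. It is also $O(\nu\sqrt\psi\,\cS)$. As in \eqref{eq:mv}, this term is $\cO(R)$, and so is $\langle Z,Z_2\rangle$.
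\item The term $\langle Z_1,Z_2\rangle$ is $O(\nu\psi\cS)$. It equals $O(1/d)$ times a product of two bilinear forms in $(u,v)$, each of variance at most $\psi\cS/m$. So it is $\cO(R)$.
\item Since $\|Z_3\|_\HS\lesssim\nu^2\iota$ and $\E_s\|Z_1\|_\HS^2+\E_s\|Z_2\|_\HS^2\lesssim\cS/(md)$, the terms $\langle Z_k,Z_3\rangle$ for $k=1,2,3$ are $\cO(R)$.
\item The term $\|Z_1\|_\HS^2$ is $O(\nu\psi\cS)$ and has mean $O(\cS/(md))$, so it equals its mean up to $\cO(R)$. Given $j$, the mean of $|g|$ is $O(\sqrt{\nu/m})$, which allows us to replace $\gamma$ by $\omega$. Hence
\[
\|Z_1\|_\HS^2=\frac{|z|^2\rho_{ah}(z,\bar z)S_{hba'}}{dm^2}+\cO(R),\qquad\|Z_2\|_\HS^2=\frac{|w|^2\rho_{a'h}(w,\bar w)S_{abh}}{dm^2}+\cO(R).
\]
\item The term $\langle Z,Z_3\rangle$ is $O(\nu^2\iota\sqrt\cS)$, and the expansion of $\kappa$ gives
\[
\langle Z,Z_3\rangle=\Big(\frac{\zeta\rho_{hb}}{dm}-\1_{h=b}\Big)\frac{\langle Z,V_aM_hV_{a'}\rangle}m+\cO(R).
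\]
\end{itemize}
It remains to update $V_a$ and $V_{a'}$. If $h=a$, we subtract the squared norm of $v^\top M'V_{a'}=(1+\gamma_zg_z)v^\top Z+O(\nu^2)$. As in the fourth item, this is $S_{aba'}/m+\cO(R)$. The case $h=a'$ is the same. If $h=a=a'$, we add back $|v^\top M'v|^2=O(\nu^2)$. With \eqref{eq:rho}, and maxima taken over the colours, we obtain
\[
S'_{aba'}-S_{aba'}\le\frac{2+2q|K|}{md}\max S-\frac{\1_{h=a}+\1_{h=a'}+2\cdot\1_{h=b}}mS_{aba'}+\cO(R).
\]
The normalization $\hat S_{aba'}=S_{aba'}/(m_am_b^2m_{a'})$ cancels the negative term:
\[
\hat S'_{aba'}-\hat S_{aba'}\le\frac{2/q+2|K|}{nd}\max\hat S+\cO(R/m^4).
\]
Sum over the steps, take the maximum over the colours, and apply Gronwall's lemma. By \eqref{eq:K}, the growth factor between two times is at most a constant times the ratio of the values of $|K|^2/q^2$. The error $R/m^4$ dominates the initial value, and it equals $|K|^2/q^2$ times an almost increasing sequence. The rates sum to $O(\log n)$. Hence $\max\hat S\prec R/m^4$.

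\emph{Step 2: the bounds on $\rho$.} By \eqref{eq:M},
\[
\rho'_{ab}-\rho_{ab}=\gamma_zv^\top MV_a\xi_z+\gamma_w\xi_w^\top V_aMv+\kappa\,\xi_w^\top V_a\xi_z-\1_{h=a}v^\top M'v .
\]
Now let $R=\sqrt\cS$ if $s<s_1$, and $R=\psi^{3/2}m$ if $s\ge s_1$. In both cases $R\ge\nu^2\sqrt m$. The centred variable $v^\top MV_a\xi_z$ is $O(\nu\sqrt m)$. Its variance is at most $\E_s|v^\top MV_a|^2\,\E_s|V_a\xi_z|^2$, which is $O(R^2/m)$ by (H3) in the first case, and by (H5) and \eqref{eq:rho} in the second. So the first term is $\cO(R)$, and likewise the second. The last two terms are $O(\nu^2\iota)$, and $v^\top M'v=v^\top Mv+O(\nu|g_z|+\nu|g_w|)$. Therefore
\begin{equation}\label{eq:drho}
\rho'_{ab}-\rho_{ab}=\frac{\zeta\rho_{ah}\rho_{hb}}{dm^2}-\frac{\1_{h=a}+\1_{h=b}}m\rho_{ab}+\cO(R).
\end{equation}
For $s<s_1$ we have $K'-K=\zeta K^2/(nd)+O(|K|^3/(nd)^2)$, and \eqref{eq:drho} becomes
\[
\cE'_{ab}-\cE_{ab}=\frac\zeta{nd}\big(K\cE_{ah}+K\cE_{hb}+\cE_{ah}\cE_{hb}\big)+\cO\Big(\frac{\nu^3\varphi}{q\sqrt n}\Big).
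\]
By (H4), summing over the active times,
\begin{equation}\label{eq:sumE}
\frac1{nd}\sum_{s<s_1}\max|\cE|\lesssim\nu^{-496}.
\end{equation}
So the growth factor in Gronwall's lemma is at most a constant times the ratio of the values of $|K|^2$. The initial value is $O(1/n)$, and $\varphi/(q|K|^2)$ is almost increasing. The bound on $\cE_{ab}$ follows.

For $s\ge s_1$ and $w=\bar z$, \eqref{eq:drho} shows that the increment of $\rho_{ab}/m_a$ is at most $\cO(\psi^{3/2})$. By \eqref{eq:rho}, this quantity is $O(\nu^{-496})$ at time $s_1$. This proves the last claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:res}]
Up to time $\tau$ the entries of $G$ are bounded, so all the quantities above are Lipschitz in $(z,w)$ with constant $n^{O(1)}$. Apply Lemmas~\ref{lem:entries}--\ref{lem:traces} on a net of polynomial size. W.h.p., time $\tau$ is controlled and \eqref{eq:der} holds up to time $\min(\tau,s_1)$. On this event, $\tau<s_2$ would force time $\tau+1$ not to be tame. Lemma~\ref{lem:tame} excludes this w.h.p.
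\end{proof}

\section{Poisson and Gaussian approximation of the increments}\label{sec:clt}

For $f(z)=\sum_{k\ge1}f_kz^k$ with real coefficients, put
\[
\|f\|^2=\sum_kkr_1^{2k}f_k^2=\frac1\pi\int_{\D_{r_1}}|\partial_zf|^2,\qquad\|f\|_\infty=\max_{\D_{r_2}}|f|\lesssim\sqrt{\log n}\,\|f\| .
\]
Norms of tensors and covariances refer to the Hilbert norm $\|\cdot\|$. We discard all coefficients of index $k>n$ without further mention. For the functions below this costs $O(e^{-\sqrt n})$, and it makes the space finite-dimensional. By Bernstein's inequality, $\|f\|_\infty$ is then at most twice the maximum of $|f|$ over $20n$ fixed points.

\subsection{One increment}
Let $\eta(z)=\omega g(z)=\sum_k\eta_kz^k$. For $1\le k\le\ell_1$, say that the step has \emph{type} $k$ if the shortest walk from $j$ to $i$ in $A_s$ has length $k-1$. All other steps have type $0$, an event whose indicator we write $\1_0$. Let $p_k$ be the conditional probability of type $k$, and $p_*$ that of creating a tangle. Then
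\[
\hat p:=\sum_{k=1}^{\ell_1}p_k\le\frac{2\nu^{10}}{md},\qquad\E\sum_{s\text{ active}}p_*\le n^{-1/2},
\]
the second bound by Lemma~\ref{lem:tame}. Set $\mu=\E_s[\eta(1-\1_0)]$ and $\tilde\eta=\eta\1_0+\mu$, so that $\E_s\tilde\eta=0$.

Call a time $s<s_1$ \emph{good} if it is active and \eqref{eq:der} holds. Write $\eta=\omega L_{ji}+\eta^\circ$. At an active time $|\eta^\circ|\lesssim\nu^{-49}$ on $\D_r$. At a good time $\partial_z\eta^\circ$ obeys \eqref{eq:der} up to a constant, so $\|\eta^\circ\|^2\lesssim\nu^{-96}+\nu^4/(m\delta)\lesssim\nu^{-96}$. In particular $\|\eta\|+\|\eta\|_\infty\lesssim1$. By \eqref{eq:one} and the definition of $\ell_1$,
\begin{equation}\label{eq:types}
\omega L_{ji}=\omega^k\ \text{ for type $k$ without tangle},\qquad|\omega L_{ji}|+|\partial_z(\omega L_{ji})|\lesssim\nu^{-4}\ \text{ for type }0 .
\end{equation}
We compare the step with independent variables $\Pi=(\Pi_k)_{k\le\ell_1}$ and $\Gamma(z)=\sum_{k>\ell_1}\Gamma_kz^k$. Here $\Pi_k$ is Poisson with mean $\bar p_k=d^kt^{k-1}/(nd)$, and $\Gamma_k$ is centred Gaussian with variance $t^{k-1}/(nd)$.

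\begin{lemma}\label{lem:inc}
Consider a good time, and put $\upsilon=\nu^{-38}/(md)+p_*$. Let $\mathsf E$ be the tensor with $\sum_{k,l}\mathsf E_{kl}z^kw^l=zw\,\cE_{hh}(z,w)$.
\begin{enumerate}[(i)]
\item $|p_k-\bar p_k|\lesssim\upsilon$ for $1\le k\le\ell_1$, and $\|\mu-\sum_{k\le\ell_1}\bar p_k\omega^k\|\lesssim\upsilon$.
\item Both $\E_s[\eta\otimes\eta\,\1_0]$ and $\Cov_s\tilde\eta$ equal $\Cov\Gamma+\mathsf E/(nd)$, up to $O(\upsilon)$ in trace norm.
\item For $z\in\D_{r_2}$, the tensors $\mathsf T_l(z)=\E_s[\tilde\eta(z)\tilde\eta^{\otimes l}]-\E[\Gamma(z)\Gamma^{\otimes l}]$ satisfy
\[
\|\mathsf T_1(z)\|\lesssim\upsilon\sqrt{\log n},\qquad\|\mathsf T_l(z)\|\le\frac{(C\sqrt l\,\nu^{-4})^{l-1}}{md}\quad(l\ge2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\E_s\eta(z)\eta(w)=\zeta\rho_{hh}/(dm^2)$, that is,
\begin{equation}\label{eq:cov}
\E_s\eta_k\eta_l=(t^{k-1}\1_{k=l}+\mathsf E_{kl})/(nd).
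\end{equation}
The mean of $\varphi^2$ over $|w|=r$ is $O(1/q)$. So (H4) and Parseval's identity give, for $z\in\D_r$,
\begin{equation}\label{eq:pars}
\frac1{nd}\Big(\sum_lr^{2l}\Big|\sum_k\mathsf E_{kl}z^k\Big|^2\Big)^{1/2}\lesssim\frac{\nu^4m^{-1/2}}{md}.
\end{equation}

Let $1\le k\le\ell_1$, which forces $d\le\nu^{10}$. Then $d^{k/2}\eta_k=v^\top\bar A_s^{k-1}u$. The matrix $\bar A_s$ has all line sums equal to $d$, and the entries of $\bar A_s-A_s$ lie in $[0,d/m]$. Hence $d^{k/2}\eta_k=(A_s^{k-1})_{ji}+O(\nu^{11}/m)$. The entry $(A_s^{k-1})_{ji}$ is at most $2$, and it is the indicator of type $k$ unless the step creates a tangle. So $d^k\E_s\eta_k^2=p_k+O(p_*+\nu^{22}/m^2)$. Comparison with \eqref{eq:cov} and \eqref{eq:pars} gives $|p_k-\bar p_k|\lesssim\upsilon$.

By \eqref{eq:types}, the steps of nonzero type contribute $\sum_kp_k\omega^k$ to $\E_s\eta$ and $\sum_kp_k\omega^k\otimes\omega^k$ to $\E_s\eta\otimes\eta$, with errors $O(\nu^{-48}\hat p+p_*)$. Also $\|\mu\|^2\lesssim\hat p^2\lesssim\upsilon$. This proves (i) and (ii).

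Since $lr_1^{2l}\lesssim r^{2l}/\delta$ and $m\delta\ge\nu^{1500}$, the bound on $\mathsf T_1$ follows from (ii) and \eqref{eq:pars}. In the same way, \eqref{eq:cov} and \eqref{eq:pars} give
\[
\|\Cov_s\tilde\eta\|_\HS\le\|\E_s\eta\otimes\eta\|_\HS\lesssim\frac{q^{-1/2}+\nu^4m^{-1/2}\delta^{-1}}{md}\lesssim\frac{q^{-1/2}}{md}.
\]
For a centred random vector $y$, a random scalar $\alpha$ and $l\ge2$, we have
\begin{align}
\|\E\alpha y^{\otimes l}\|&\le\sup|\alpha|\cdot\sup\|y\|^{l-2}\cdot\|\Cov y\|_\HS,\label{eq:tA}\\
\|\E\alpha y^{\otimes l}\|^2&\le\|\Cov y\|_{\rm op}\,\E\big[|\alpha|^2\|y\|^{2l-2}\big].\label{eq:tB}
\end{align}
For \eqref{eq:tA}, write the squared norm as $\E\alpha\bar\alpha'\langle y,y'\rangle^l$, where $(\alpha',y')$ is an independent copy. For \eqref{eq:tB}, pair with a unit tensor $B$, viewed as a linear map, and apply Cauchy--Schwarz to $\E\alpha\langle y^{\otimes(l-1)},By\rangle$.

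We have $\|\tilde\eta\|\lesssim\nu^{-4}$. Let $z'=(1-\sqrt q)z$. Integrating the derivative from $z'$ to $z$ gives
\[
|\tilde\eta(z)-\tilde\eta(z')|\lesssim\nu^{-4}\sqrt q+\nu^2m^{-1/2}\log n+\hat p\lesssim\nu^{-4}\sqrt q .
\]
By (H4), $\E_s|\tilde\eta(z')|^2\le\E_s|\eta(z')|^2\lesssim\sqrt q/(md)$. Apply \eqref{eq:tA} to $\alpha=\tilde\eta(z)-\tilde\eta(z')$ and \eqref{eq:tB} to $\alpha=\tilde\eta(z')$. This bounds the first half of $\mathsf T_l$. For the second half use \eqref{eq:tB} and Gaussian moment bounds, noting that $\|\Cov\Gamma\|_{\rm op}+\E|\Gamma(z)|^2\lesssim1/(md)$ and $\E\|\Gamma\|^2\le1/(nq^2)\le\nu^{-8}$.
\end{proof}

\subsection{The coupling}
Let $C_k$ be the number of steps $s<s_1$ of type $k$, and let $\mathcal M$ be the sum of $\tilde\eta$ over the good times.

\begin{prop}\label{prop:coupling}
One can couple the process with independent variables $(\Lambda_k)_{k\le\ell_1}$ and $(N_k)_{k>\ell_1}$ so that, w.h.p., $C_k=\Lambda_k$ for all $k\le\ell_1$ and $\|\mathcal M-\sum_{k>\ell_1}N_kz^k/\sqrt k\|_\infty\le\nu^{-1/2}$.
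\end{prop}

\begin{proof}
Give $\mathbb Z^{\ell_1}\times\mathbb R^n$ the distance $|\cdot|_1+\|\cdot\|_\infty$. At a good time, consider the increment $(\mathbf k,\tilde\eta)$, where $\mathbf k$ is the vector of indicators of the types $1,\dots,\ell_1$. At any other time $s<s_1$, use an independent copy of $(\Pi,\Gamma)$ instead. By Proposition~\ref{prop:res}, w.h.p.\ these increments sum to $((C_k),\mathcal M)$.

Let $H$ be $1$-Lipschitz. Let $\mathcal Z$ be a standard Gaussian vector for the norm $\|\cdot\|$, and set $\tilde H(\mathbf c,x)=\E H(\mathbf c,x+\mathcal Z/\nu)$. Then $|H-\tilde H|\le\E\|\mathcal Z\|_\infty/\nu\lesssim(\log n)/\nu$. We claim that at a good time, for all $(\mathbf c,x)$,
\begin{equation}\label{eq:swap}
\big|\E_s\tilde H(\mathbf c+\mathbf k,x+\tilde\eta)-\E\tilde H(\mathbf c+\Pi,x+\Gamma)\big|\lesssim\Big(\frac{\nu^{-2}}{md}+\nu p_*\Big)\log n .
\end{equation}
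For any $\mathbf a$ and $y$,
\[
\tilde H(\mathbf c+\mathbf a,x+y)=\tilde H(\mathbf c+\mathbf a,x)+\tilde H(\mathbf c,x+y)-\tilde H(\mathbf c,x)+O(\1_{\mathbf a\ne0}\|y\|_\infty).
\]
The error has mean $O(\upsilon)$ for both increments, because $\tilde\eta=\mu$ when $\mathbf k\ne0$, and $\E\|\Gamma\|_\infty\lesssim\sqrt{(\log n)/m}$. So we may treat the two coordinates separately. By Lemma~\ref{lem:inc}(i), the vectors $\mathbf k$ and $\Pi$ can be coupled at mean distance $O(\hat p^2+\sum_k|p_k-\bar p_k|)=O(\upsilon\log n)$.

For the second coordinate, a Gaussian change of variables gives
\[
\tilde H(\mathbf c,x+y)-\tilde H(\mathbf c,x)=\int_0^1\E\Big[D_xH(\mathbf c,x+\mathcal Z/\nu)[y]\,e^{\theta\nu\langle y,\mathcal Z\rangle-\theta^2\nu^2\|y\|^2/2}\Big]\,\mathrm d\theta .
\]
Since $|D_xH[y]|\le\|y\|_\infty$, the difference between $y=\tilde\eta$ and $y=\Gamma$ is at most $\sup_\theta\E\|\mathcal R_\theta\|_\infty$. Here $\mathcal R_\theta$ is the difference of the two averages of $y\,e^{\theta\nu\langle y,\mathcal Z\rangle-\theta^2\nu^2\|y\|^2/2}$, with $\mathcal Z$ held fixed. The component of $\mathcal R_\theta(z)$ in the $l$-th Wiener chaos of $\mathcal Z$ has $L^2$ norm $(\theta\nu)^l\|\mathsf T_l(z)\|/\sqrt{l!}$, and it vanishes for $l=0$. By hypercontractivity \cite[Chapter 5]{Ja}, its $L^p$ norm is at most $p^{l/2}$ times larger. Take $p=\log n$, so that a maximum over $20n$ points costs a constant factor. Lemma~\ref{lem:inc}(iii) yields
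\[
\E\|\mathcal R_\theta\|_\infty\lesssim\nu\upsilon\log n+\frac1{md}\sum_{l\ge2}\frac{(\nu\sqrt{\log n})^l(C\sqrt l\,\nu^{-4})^{l-1}}{\sqrt{l!}}\lesssim\Big(\nu\upsilon+\frac{\nu^{-2}}{md}\Big)\log n .
\]
This proves \eqref{eq:swap}.

Now replace the increments by independent copies of $(\Pi,\Gamma)$, one at a time and starting from the last. Summing \eqref{eq:swap} and using Kantorovich duality, we can couple the two sums at mean distance $O((\log n)/\nu)$. The second sum has Poisson coordinates of mean $d^k\sigma_k$ and Gaussian coordinates of variance $\sigma_k$, where
\begin{equation}\label{eq:sigma}
\sigma_k=\frac1{nd}\sum_{s<s_1}\Big(\frac s{nd}\Big)^{k-1},\qquad0\le\frac1k-\sigma_k\lesssim\frac{m_1}n\lesssim\nu^{-500}\delta .
\end{equation}
Add independent variables to raise each $\sigma_k$ to $1/k$. The added Poisson variables vanish w.h.p., and the added Gaussian function has variance $O(\nu^{-500})$ on $\D_{r_2}$. Markov's inequality concludes.
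\end{proof}

\subsection{The logarithm of the determinant}

\begin{prop}\label{prop:log}
W.h.p., $f_n$ has no zero in $\D_{r_2}$ and, uniformly on this disk,
\[
\log f_n(z)=\sum_{k\le\ell_1}\Big(C_k\log(1-\omega^k)+\frac{d^k\omega^k}k\Big)-\mathcal M(z)-\sum_{k>\ell_1}\frac{z^{2k}}{2k}+O(\nu^{-3}).
\]
\end{prop}

\begin{proof}
On the event of Proposition~\ref{prop:res}, $\log f^{(s_2)}=\sum_{s<s_2}\log(1-\eta)$ by \eqref{eq:update}. We apply Freedman's inequality to sums over the active times and on a net of values of $z$. By Markov's inequality, w.h.p.\ $\sum_s\upsilon\le\nu^{-37}$ and at most $\nu^{11}$ steps have nonzero type.

\emph{Steps $s<s_1$.} By \eqref{eq:types}, the steps of nonzero type contribute $\sum_kC_k\log(1-\omega^k)+O(\nu^{-38})$. For type $0$ we have $\log(1-\eta)=-\eta-\eta^2/2+O(\nu^{-4}|\eta|^2)$. Lemma~\ref{lem:inc}(i) gives
\[
\sum_s\eta\1_0=\mathcal M-\sum_{k\le\ell_1}d^k\sigma_k\omega^k+O(\nu^{-36}).
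\]
Since $|\eta|\1_0\lesssim\nu^{-4}$ and $\E_s|\eta|^2\le2/(md)$, Freedman's inequality gives $\sum_s|\eta|^2\1_0\prec1$ and $\sum_s(\eta^2\1_0-\E_s\eta^2\1_0)\prec\nu^{-4}$. By Lemma~\ref{lem:inc}(ii) and \eqref{eq:sumE},
\[
\sum_s\E_s\eta(z)^2\1_0=\sum_{k>\ell_1}\sigma_kz^{2k}+O(\nu^{-36}).
\]
With \eqref{eq:sigma}, this is the stated formula for $\log f^{(s_1)}$.

\emph{Steps $s_1\le s<s_2$.} By \eqref{eq:cycles}, the expected number of these steps with nonzero type is $O(\nu^{10}m_1/n)=o(1)$. Here $\E_s|\eta|^2\le\psi/(md)$, so $|\E_s\eta\1_0|=|\mu|\le(\hat p\,\E_s|\eta|^2)^{1/2}\lesssim\nu^{-120}/(md)$. Freedman's inequality gives $\sum_s\1_0\log(1-\eta)\prec\nu^{-4}$.

\emph{Steps $s\ge s_2$.} Suppose time $s_1$ is active. By \eqref{eq:rho} and Lemma~\ref{lem:second}(ii), the analytic function $(f_n-f^{(s_2)})/f^{(s_1)}$ has conditional second moment $O(\nu^4/\sqrt n)$ on $|z|=r$. By subharmonicity, its squared maximum on $\D_{r_2}$ has conditional mean $O(\nu^4/(\delta\sqrt n))=O(\nu^{-996})$. Since $f^{(s_2)}/f^{(s_1)}=1+O(\nu^{-3})$ w.h.p., the same holds for $f_n/f^{(s_1)}$.
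\end{proof}

\section{Poisson analytic functions}\label{sec:PAF}

\begin{lemma}\label{lem:PAF}
Let $d\ge2$. One can couple $\Lambda_k$ with $N_k$, independently over $k$, so that for every $k_0\ge0$
\[
\log F_d(z)=\sum_{k\le k_0}\Big(\Lambda_k\log(1-\omega^k)+\frac{d^k\omega^k}k\Big)-\sum_{k>k_0}\Big(\frac{N_kz^k}{\sqrt k}+\frac{z^{2k}}{2k}\Big)+\mathrm{Err}(z),
\]
where $\E\sup_{|z|<1}|\mathrm{Err}(z)|\le Cd^{-(k_0+1)/2}$ for an absolute constant $C$.
\end{lemma}

\begin{proof}
Put $\lambda_k=d^k/k\ge1$. The variable $\Lambda_k$ is a sum of $\lfloor\lambda_k\rfloor$ i.i.d.\ Poisson variables with mean in $[1,2)$. The Berry--Esseen theorem in $L^1$ therefore gives a coupling with $\E|\Lambda_k-\lambda_k-\sqrt{\lambda_k}N_k|\le C$. The $k$-th term of $-\log F_d$ is
\[
(\Lambda_k-\lambda_k)\omega^k+\tfrac12\lambda_k\omega^{2k}+\tfrac12(\Lambda_k-\lambda_k)\omega^{2k}+O(\Lambda_kd^{-3k/2}).
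\]
It differs from $N_kz^k/\sqrt k+z^{2k}/(2k)$ by a function whose supremum has mean $O(d^{-k/2})$. Sum over $k>k_0$.
\end{proof}

Taking $k_0=0$ and changing the signs of the $N_k$, we obtain a coupling in which
\begin{equation}\label{eq:FG}
\E\sup_{|z|<1}\big|\log F_d(z)-X_\infty(z)-\tfrac12\log(1-z^2)\big|\le Cd^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:maxF}
If $N\to\infty$ then, uniformly in $d\ge2$,
\[
\max_{|z|\le1-1/N}\log|F_d(z)|\ge\log N-\tfrac34\log\log N-O_\P(1).
\]
\end{lemma}

\begin{proof}
Let $z_j=(1-1/N)e^{\mathrm i(1+j/N)}$ for $0\le j<N$. The centred Gaussian field $\sqrt2\,\Re X_\infty(z_j)$ has covariance
\[
-\log|1-z_j\bar z_{j'}|-\log|1-z_jz_{j'}|=\log N-\log_+|j-j'|+O(1).
\]
By \cite[Theorem 1.2]{DRZ}, the maximum of any such field is $\sqrt2\log N-\frac3{2\sqrt2}\log\log N+O_\P(1)$. The points $z_j$ stay away from $\pm1$, so \eqref{eq:FG} concludes.
\end{proof}

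\section{Proofs of the main theorems}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $\varepsilon$ is arbitrary, it suffices to work on $\D_{r_2}$. First let $d\le n^{C_0}$. Glue the coupling of Proposition~\ref{prop:coupling} to that of Lemma~\ref{lem:PAF}, used for $k>k_0=\ell_1$. Since $d^{-(\ell_1+1)/2}\le\nu^{-5}$, Proposition~\ref{prop:log} shows that w.h.p.\ $|\log f_n-\log F_d|\lesssim\nu^{-1/2}$ on $\D_{r_2}$.

Now let $d>d_0=n^{C_0}$, for an integer $C_0$ to be chosen. We mark the objects of degree $d_0$ with a subscript $*$. By the first case, \eqref{eq:FG} and a Gaussian union bound, w.h.p.\ $|f_{n,*}|\ge n^{-C}$ on $\D_{r_2}$. By Lemma~\ref{lem:second}(iii), subharmonicity and Markov's inequality, the adjugate of $I-zX_*$ on $\1^\perp$ has norm at most $n^2$ throughout $\D_{r_2}$, w.h.p. Hence w.h.p.\ $\|(I-zX_*)^{-1}\|\le n^{C_1}$ on $\D_{r_2}$, where $C_1$ does not depend on $C_0$.

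Both $X$ and $X_*$ are normalized sums of i.i.d.\ copies of one centred matrix, whose Hilbert--Schmidt norm is at most $\sqrt n$. The classical Lindeberg argument puts each of them within Wasserstein distance $n^Cd_0^{-1/6}$ of the same Gaussian matrix, with $C$ absolute. For $C_0$ large, we can thus couple them so that w.h.p.\ $\|X-X_*\|\le n^{-C_1-2}$. Then, on $\D_{r_2}$,
\[
f_n/f_{n,*}=\det\big(I-z(I-zX_*)^{-1}(X-X_*)\big)=1+O(1/n).
\]
By \eqref{eq:FG}, we can also couple $F_d$ and $F_{d_0}$ so that their ratio is $1+O(1/n)$ w.h.p. Gluing the three couplings completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Combine Theorem~\ref{thm:main} with \eqref{eq:FG}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
By Lemma~\ref{lem:maxF}, $n^{-1/2}\max_{|z|\le1-\delta_n}|F_d|\to\infty$ in probability. By Lemma~\ref{lem:second}(i), $n^{-1/2}\max_{\D_1}|f_n|$ is tight. Evaluate the ratio at a point where $|F_d|$ is maximal.
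\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
On the unit circle, $|\widehat\chi_n|$ and $|f_n|$ agree up to a factor in $[1-2^{-1/2},2]$. The upper bound therefore follows from Lemma~\ref{lem:second}(i). By Theorem~\ref{thm:main}, Lemma~\ref{lem:maxF} and the maximum principle, for every $\varepsilon>0$ we have $\max_{|z|=1}\log|f_n|\ge(1/2-2\varepsilon)\log n$ w.h.p.

For fixed $d\ge3$, the matrix $A_n$ has all its entries in $\{0,1\}$ with probability bounded below. Conditioned on this event, it is contiguous to a uniform $\{0,1\}$-matrix with all line sums $d$ \cite{MRRW}. Convergence in probability thus transfers to the uniform model.
\end{proof}

\appendix
\section{A moment bound}

We use the notions of active time and regular step, and the time $\tau$, from Section~\ref{sec:res}.

\begin{lemma}\label{lem:lyap}
Let $s_*\le s_2$ and $\sigma>0$ be deterministic. Let $Y_s(x)$ be adapted complex processes, indexed by a set of size at most $n^C$, with $|Y_0(x)|\le\sigma$. Let $\pi_s(x)\in[n^{-C},n^C]$ be adapted and nonincreasing in $s$, and put $\Phi_s=\sum_x\pi_s(x)|Y_s(x)|^p$. Suppose that at each active time $s<s_*$ there are variables $\Delta(x)$, equal to $Y_{s+1}(x)-Y_s(x)$ when the step is regular, such that
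\[
\Re\big(\overline{Y_s(x)}\,\E_s\Delta(x)\big)\le a_s\sigma|Y_s(x)|,\qquad\E_s|\Delta(x)|^2\le a_s\sigma^2,
\]
and, for every large fixed $p$,
\[
\sum_x\pi_s(x)\E_s\big[|\Delta(x)|^p\1_{\rm regular}\big]\le C_p(b_s\Phi_s+n^C\sigma^p).
\]
Here $a_s,b_s\ge0$ are adapted, $\sum_{s<\tau}(a_s+b_s)\le C(\log n)^{3/4}$, and $C$ does not depend on $p$. Then $Y_s(x)\prec\sigma$ for $s\le\min(\tau,s_*)$.
\end{lemma}

\begin{proof}
For $C_p$ large enough,
\[
|y+\Delta|^p\le\Big(|y|^p+p|y|^{p-2}\Re(\bar y\Delta)+C_p|y|^{p-2}|\Delta|^2\Big)+C_p|\Delta|^p,
\]
and the bracket is nonnegative. We may therefore drop the indicator of regularity from the bracket when taking expectations. Using the monotonicity of the weights and Young's inequality, at an active time we get
\[
\E_s[\Phi_{s+1}\1_{\rm regular}]\le e^{C_p(a_s+b_s)}\big(\Phi_s+C_pn^{C'}\sigma^p\big).
\]
There are $n^{O(1)}$ steps, so by induction
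\[
\E\Big[\Phi_s\1_{s\le\tau}\exp\Big(-C_p\sum_{s'<s}(a_{s'}+b_{s'})\Big)\Big]\le C_pn^{C''}\sigma^p,
\]
with $C''$ independent of $p$. On $\{s\le\tau\}$ the exponential is $n^{-o(1)}$. Markov's inequality, with $p$ arbitrarily large, finishes the proof.
\end{proof}

\end{document}
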